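\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\rep}[1]{\mbox{``$\mathbf{#1}$''}}

\title{Pairwise Decoupling of Spurious Baryon States in the $1/N_c$ Expansion of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the behavior as $N_c \to 3$ of the flavor SU(3) Clebsch-Gordan coefficients that couple a physical baryon and any number of mesons to the ``spurious'' states present only for $N_c > 3$. Contrary to a rule proposed by Cohen and Lebed, they do not all vanish: Among ground-state targets the rule holds only for an octet baryon and a single meson. We prove that the surviving couplings come in pairs with opposite squares, and find the necessary and sufficient condition for these pairs to cancel in scattering amplitudes. The large $N_c$ master amplitude satisfies this condition. We also show that, for SU(3) breaking of any size and pattern, decoupling follows from the sole requirement that no matrix element diverge at $N_c = 3$. The proofs apply with 3 replaced by any other number of colors.
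\end{abstract}

\maketitle

\section{Introduction}

The $1/N_c$ expansion organizes much of what is known about baryons~\cite{DJM}, but with three light flavors it is carried out in multiplets far larger than those found in nature. The analog of the octet has $O(N_c^2)$ members, only eight of which remain at $N_c = 3$. Following Cohen and Lebed~\cite{CL}, we call the states that remain ``physical'' and the others ``spurious''. A formula derived at large $N_c$ sums over both kinds, and it can be used at $N_c = 3$ only if the spurious terms drop out there.

Reference~\cite{CL} proposed a group-theoretical mechanism for this decoupling. It exhibited three SU(3) Clebsch-Gordan coefficients (CGC) that vanish as $\sqrt{1 - 3/N_c}$, and concluded that every coupling of physical to spurious states has such a factor, so that no relation among dynamical amplitudes is needed. SU(3) breaking was accommodated by giving each $s$-channel multiplet an arbitrary weight. We know of no later proof of this rule. The arbitrary-$N_c$ tables of Ref.~\cite{CLSU3} omit the spurious multiplets, and subsequent work on these CGC~\cite{Stancu,Prasz} concerns particular products.

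A simple example suggests that the rule is incomplete. Couple a spin $j$ with projection $j$ to a spin 1 with projection $-1$. The squared CGC for total spin $j+1$, $j$, and $j-1$ are
\begin{equation}
\frac{1}{(j+1)(2j+1)} \, , \qquad \frac{1}{j+1} \, , \qquad \frac{2j-1}{2j+1} \, .
\end{equation}
At $j = 0$ only the first of the three states exists. The other two entries nevertheless tend to $+1$ and $-1$, and only their sum vanishes. The $U$-spin of the $\Delta^{++}$ is $(N_c - 3)/4$, so this situation arises whenever a $\overline K^0$ meets a $\Delta^{++}$.

Our purpose is to find the complete mechanism, for every physical baryon multiplet and every meson representation. Several of the tools are standard. The continued multiplets are generalized Verma modules, whose invariant forms were studied by Jantzen~\cite{Jantzen}, and such modules are known to merge into indecomposable ones at integer weights~\cite{Humphreys}. Cancellations among {\em multiplicities\/} are described by the Racah-Speiser rule~\cite{RS}. The closest physical analog occurs in O($N$) models at noninteger $N$~\cite{BR}, where Cao, Lu, and Melia~\cite{CLM} used characters to show that some states leave the spectrum in degenerate pairs. What we add is a classification of the meson-baryon {\em couplings\/} themselves (Sec.~\ref{main}), which fixes the exact range of validity of the rule of Ref.~\cite{CL}, together with proofs of decoupling that hold outside this range (Secs.~\ref{broken} and \ref{amps}).

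\section{Types of Multiplets at Arbitrary $N_c$}
\label{mult}

Let $N_0$ be the number of colors one wishes to reach, and set $x \equiv \frac12 (N_c - N_0)$. Raising $N_c$ by 2 adds an isoscalar $ud$ pair, so a baryon multiplet is a family of representations with Dynkin labels $[p, q+x]$. We denote the family by $R = (p,q)$, where $p \ge 0$ and $q$ is any integer. For $N_0 = 3$ one has $\rep{8} = (1,1)$, $\rep{10} = (3,0)$, $\rep{1} = (0,0)$, and $\rep{S} = (2,-1)$. The dimension is
\begin{equation}
d_R = \tfrac12 (p+1)(q+x+1)(p+q+x+2) \, .
\end{equation}
By a ``channel'' we mean a pair $(I,Y)$, the common shift $2x/3$ in $Y$ being ignored.

Let $E_{ij}$ be the flavor generators, with 3 the strange index. The operators $z_a \equiv E_{3a}$ ($a = 1,2$) commute, lower $Y$, and form an isodoublet. Every state of $R$ is built from polynomials in the $z_a$ acting on the top row of the weight diagram, which has isospin $p/2$. Polynomials of degree $k$ have isospin $k/2$, so one finds a single isomultiplet for each pair of integers $0 \le r \le p$, $s \ge 0$, with $k = r+s$ and
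\begin{equation}
I = \tfrac12 (p - r + s) \, , \qquad Y = \tfrac13 (p+2q) - r - s \, .
\label{IY}
\end{equation}
We keep this ``polynomial basis'' for all $x$. In it the generators have matrix elements polynomial in $x$. The inner product $\ip{\cdot}{\cdot}$ is the symmetric bilinear form for which the top row is orthonormal and $E_{ij}$ is adjoint to $E_{ji}$.

The norms follow by the vector coherent state method~\cite{VCS}. Let $\partial_a \equiv \partial / \partial z_a$, and let $e_{ij}$ act on the top row alone. The commutation relations give $E_{a3} = [\partial_a , \Lambda]$, where
\begin{equation}
\Lambda = \sum_{b,c} z_b \, (e_{bc} - \delta_{bc} e_{33}) \, \partial_c - \tfrac12 k(k-1) \, .
\end{equation}
The first term is a spin-spin coupling in isospin plus a multiple of $k$, and the eigenvalue of $\Lambda$ is $s(q+x) - \binom s2 + r(p+q+x+1) - \binom r2$. Choose the basis to be orthonormal in the auxiliary product for which $\partial_a$ is adjoint to $z_a$. The ratio of true (squared) norms in neighboring channels is then the difference of these eigenvalues, whence
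\begin{equation}
\nu_{rs} = \prod_{j=0}^{s-1} (q+x-j) \prod_{j=0}^{r-1} (p+q+x+1-j) \, .
\label{norm}
\end{equation}
In any fixed channel this construction reproduces the ordinary representation for all large integers $x$. Since a rational function is fixed by infinitely many values, our continuation is the same as that used in Refs.~\cite{CL,CLSU3}.

At $x = 0$ the multiplets fall into three classes:

$i)$ {\em Physical\/} multiplets have $q \ge 0$. Their physical states are those with $s \le q$. The states with $s > q$ are spurious, and for them $\nu$ has a simple zero.

$ii)$ {\em Edge\/} multiplets have $q = -1$ or $p+q+2 = 0$. Here $d_R$ has a simple zero, and no $\nu$ vanishes.

$iii)$ {\em Ghost\/} multiplets are all the rest; they have $q \le -2$ and $d_R \neq 0$.

All states of edge and ghost multiplets are spurious. Each physical multiplet heads a ``triad'',
\begin{gather}
R_0 = (p,q) \, , \qquad R_1 = (p+q+1, \, -q-2) \, , \nonumber \\
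R_2 = (q, \, -p-q-3) \, ,
\end{gather}
and each ghost is the $R_1$ or $R_2$ of exactly one triad. The two SU(3) Casimirs of $(p,q)$ at $x=0$ determine the numbers $\{ p+q+2, \, q+1, \, 0 \}$ up to order and a common shift. Hence two distinct multiplets have equal Casimirs there if and only if they lie in the same triad.

We write $R^+$ for the member following $R$ in its triad. At $x = 0$,
\begin{equation}
d_{R^+} = - d_R \, .
\label{dim}
\end{equation}
By Eq.~(\ref{IY}), the channel $(r,s)$ of $R_1$ is the channel $(r, s+q+1)$ of $R_0$ if $r \le p$, and the channel $(r-p-1, s)$ of $R_2$ if $r > p$. By Eq.~(\ref{norm}), the norm in $R_1$ has a simple zero precisely when $r > p$, and no norm in $R_2$ vanishes. Thus {\em the channels shared by $R$ and $R^+$ are exactly those in which the norm in $R$ vanishes}. In them the norm in $R^+$ is nonzero, and the third member of the triad is absent.

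The highest shared channel, which we call $c_*$, is the top row of $R^+$. Every shared state of $R$ can be reached from $c_*$ by polynomials in $z_a$ with constant coefficients. Indeed, $z_a$ links $(r,s)$ to $(r,s+1)$, and for $r<p$ to $(r+1,s)$, through stretched $6j$ symbols, which do not vanish.

\section{Couplings That Survive at $N_c = 3$}
\label{example}

Let $B$ be a physical multiplet and $\Phi$ any finite-dimensional representation independent of $N_c$, such as that of several mesons. For small $x \neq 0$ no norm vanishes, and by working down from the highest hypercharge one splits $B \otimes \Phi$ into orthogonal multiplets. Counting states shows that there is one for each isomultiplet in $B_{\rm top} \otimes \Phi$, where $B_{\rm top}$ is the top row.

A copy of $R$ in the product is specified by its highest-weight vector $w$. Let $w_\sigma$ be the vector in this copy corresponding to the polynomial basis state $\sigma$ of $R$. The CGC for a normalized product state $y$ is
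\begin{equation}
C(y|\sigma) = \frac{\ip{y}{w_\sigma}}{\sqrt{\nu_\sigma} \sqrt{\ip{w}{w}}} \, .
\label{CGC}
\end{equation}
For two copies $w, w'$ of $R$ and any normalized physical state $b$ of $B$,
\begin{equation}
\sum_{\phi \in \Phi} \sum_{\sigma \in R} \frac{\ip{b\phi}{w_\sigma} \ip{b\phi}{w'_\sigma}}{\nu_\sigma} = \frac{d_R}{d_B} \ip{w}{w'} \, .
\label{sum}
\end{equation}
For large integer $x$ this is Schur's lemma: The trace over $\Phi$ of the invariant operator $\sum_\sigma |w_\sigma\rangle \langle w'_\sigma| / \nu_\sigma$ is a multiple of the identity on $B$, and the full trace is $d_R \ip{w}{w'}$. Hypercharge conservation leaves a fixed finite number of terms, each rational in $x$, so Eq.~(\ref{sum}) holds identically.

For a ghost $d_R / d_B \neq 0$ at $x=0$. It follows that {\em the couplings of a physical baryon to a ghost in $B \otimes \Phi$ cannot all vanish}. For example, $\rep{10} \otimes \mathbf 8$ contains the ghost $(4,-2)$, and the squared couplings to it from any decuplet state, including the stable $\Omega^-$, sum to $-1$ at $N_c = 3$.

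To be explicit, let $B=(p,q)$ be the ground-state multiplet of spin $S$, so that $p = 2S$ and $q + x = \frac{N_c}{2} - S$. Take $R = (p+1, q-2)$, which occurs once in $B \otimes \mathbf 8$, and take $b$ in $B_{\rm top}$. Only the $\overline K$ and the top row of $R$ contribute to Eq.~(\ref{sum}), and the isospin sum gives a factor $(p+2)/(p+1)$. The squared isoscalar factor is therefore
\begin{equation}
\frac{p+1}{p+2} \, \frac{d_R}{d_B} = \frac{(N_c - 2S - 2)(N_c + 2S + 2)}{(N_c - 2S + 2)(N_c + 2S + 4)} \, .
\label{KB}
\end{equation}
(Closed forms for coupling to an octet go back to Hecht~\cite{Hecht}.) For $S = \frac12$ this reproduces Eq.~(5) of Ref.~\cite{CL} and vanishes at $N_c = 3$. For $S = \frac32$ it tends to $-\frac45$.

It is instructive to list all the squared isoscalar factors for $\overline K \Delta$ with $I = 2$:
\begin{equation}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
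R & \text{any } N_c & N_c = 3 \\ \hline
\rep{35} & \frac{6}{(N_c-1)(N_c+9)} & \frac14 \\
\rep{27} & \frac{6}{(N_c-1)(N_c+1)} & \frac34 \\
(5,-1) & \frac{12(N_c-3)}{5(N_c-1)(N_c+7)} & 0 \\
\rep{10}\text{, both copies} & \frac{6(3N_c+23)}{5(N_c+1)(N_c+9)} & +\frac45 \\
(4,-2) & \frac{(N_c-5)(N_c+5)}{(N_c-1)(N_c+7)} & -\frac45
\end{array}
\label{table}
\end{equation}
The first two entries follow by lowering the $K\Delta$ top rows twice; each equals $3/(2\nu)$, with $\nu$ from Eq.~(\ref{norm}). The third follows from Eq.~(\ref{sum}) and the squared $\pi\Delta$ factor $(N_c-3)/(N_c-1)$, which unitarity fixes from the tables of Ref.~\cite{CLSU3}. The last is Eq.~(\ref{KB}), and the fourth follows from unitarity.

The $I = 2$ state of the $\rep{10}$ is spurious, yet its coupling survives. Nor can one simply discard $(4,-2)$ once its entry has passed through zero at $N_c = 5$, for the remaining probabilities would add up to $\frac95$ at $N_c = 3$.

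\section{Types of Meson-Baryon Couplings}
\label{main}

We now show that no further kind of behavior occurs. Let $B$ be any physical multiplet, $\Phi$ any meson representation, and $y$ any normalized product state whose baryon is physical. {\em The orthogonal copies in $B \otimes \Phi$ can be chosen so that each is of one of the following three types.}

$i)$ {\em Physical copies.} These correspond one-to-one to the representations in the ordinary product at $N_c=N_0$. Their CGC tend to the ordinary values if $\sigma$ is physical, and are $O(\sqrt x)$ if $\sigma$ is spurious.

$ii)$ {\em Edge copies.} All their CGC are $O(\sqrt x)$.

$iii)$ {\em Paired copies.} A pair, labeled $\gamma$, consists of a copy of $R$ and a copy of $R^+$. Outside the channels that they share, the CGC of both are $O(\sqrt x)$. In the shared channels both have finite limits, and
\begin{equation}
C_{R^+ \gamma}(y|\sigma) = i \, C_{R\gamma}(y|\sigma) + O(x) \, ,
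\label{pair}
\end{equation}
with sign conventions for the states that do not depend on $B$, $\Phi$, or $\gamma$. In the channel $c_*$ the limits $C_{R\gamma}(y|\sigma)$ for different $\gamma$ are linearly independent functions of $y$; in particular, none is zero.

The three examples of Ref.~\cite{CL}, its Eqs.~(4), (5), and (6), are of types $i)$, $ii)$, and $iii)$, respectively. The last, involving the extra decuplet $\rep{10_1}$, vanishes because it lies in an unshared channel.

The proof uses a little linear algebra. Call a vector {\em regular\/} if its components in the polynomial basis are rational functions with no pole at $x = 0$, and call such a function a {\em unit\/} if it is nonzero there. A regular vector is {\em null\/} if its product with every regular vector is $O(x)$. The generators preserve both properties. At $x = 0$ the regular vectors modulo the null ones form the ordinary product for $N_0$ colors. Finally, a {\em summand\/} is an invariant subspace whose orthogonal projector preserves regularity. Two facts hold in each channel:

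(a) The regular vectors of a summand have an orthogonal basis in which every norm is a unit or $x$ times a unit. To obtain an orthogonal basis, apply the Gram-Schmidt process, always selecting a vector whose norm has the lowest order in $x$. No norm can have a double zero, since by Eq.~(\ref{norm}) the inverse Gram matrix of $B \otimes \Phi$, and hence of any summand, has at most a simple pole.

(b) Suppose regular vectors $v_j$ have a Gram matrix $G$ that is invertible at $x = 0$, or that they are null and $G/x$ is invertible at $x=0$. Then the projector $\sum |v_j\rangle (G^{-1})_{jk} \langle v_k|$ onto their span preserves regularity.

We first separate the triads and edge multiplets from one another. Choose a combination of the two Casimir operators whose eigenvalues at $x = 0$ distinguish the finitely many such classes present. The factors of its minimal polynomial belonging to different classes have no common root at $x = 0$. The projector onto each class is therefore a polynomial in this operator whose coefficients have no pole, and each class is a summand. Its image in the ordinary product must have the same Casimirs, and so consists of copies of $R_0$ for a triad and is zero for an edge. Consequently, every regular vector in a class is null, except in the physical channels of an $R_0$.

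For an edge class, (a) supplies orthogonal null highest-weight vectors with norms of order exactly $x$. Every $\nu_\sigma$ is a unit and every numerator in Eq.~(\ref{CGC}) is $O(x)$, which proves $ii)$.

For a triad, apply (a) to the top channel of $R_0$. The basis vectors whose norms are units reduce at $x = 0$ to an orthogonal basis of the ordinary highest-weight vectors. In physical channels their descendants give the ordinary CGC. In spurious channels the descendants are null, with norms of order exactly $x$, so their CGC are $O(\sqrt x)$. This proves $i)$. By (b) these copies span a summand. Since they exhaust the ordinary copies of $R_0$, their orthogonal complement in the triad is a summand $X$ whose regular vectors are all null.

It remains to decompose such an $X$ into pairs. Let $R$ be the highest member of the triad occurring in $X$. By (a) its copies have orthogonal highest-weight vectors $w_\gamma$ with norms of order exactly $x$. As before, their CGC are $O(\sqrt x)$ wherever $\nu_\sigma$ is a unit. They are finite where $\nu_\sigma$ vanishes.

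In Eq.~(\ref{sum}) take $b$ in $B_{\rm top}$, let $w$ be any nonzero constant combination of the $w_\gamma$, and let $w'$ be one of the $w_\gamma$ appearing in it. The right side is of order exactly $x$, while each term with $\nu_\sigma$ a unit is $O(x^2)$. Hence $R$ must have vanishing norms, so that $R \neq R_2$, and $\ip{b\phi}{w_\sigma}$ is of order exactly $x$ for some shared $\sigma$.

Now write $w_\sigma$ as lowering operators acting on $w_*$, the $I_z = I$ state of this copy in the channel $c_*$, and move these operators onto $b\phi$. Their adjoints preserve $B_{\rm top} \otimes \Phi$, so $\ip{y}{w_*}$ is of order exactly $x$ for some $y$ in $B_{\rm top} \otimes \Phi$. Since $w$ was arbitrary, the matrix $\ip{y}{w_{\gamma *}}/x$ has full rank in $\gamma$ at $x = 0$. This is the linear independence claimed in $iii)$.

By projecting these $y$ onto $X$ and forming linear combinations, one obtains regular vectors $g_\gamma$ of $X$, in the channel $c_*$, with $\ip{g_\gamma}{w_{\delta *}} = x \, \delta_{\gamma\delta}$. Only $R$ and $R^+$ contain this channel, so
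\begin{equation}
g_\gamma = u_\gamma + w^+_\gamma \, , \qquad u_\gamma \equiv \frac{x \, w_{\gamma *}}{\ip{w_{\gamma *}}{w_{\gamma *}}} \, ,
\label{glue}
\end{equation}
where $w^+_\gamma$ is a highest-weight vector of type $R^+$. The norm of $w_{\gamma *}$ is of order exactly $x^2$, so that of $u_\gamma$ is a unit. But the $g_\gamma$ are null, and therefore
\begin{equation}
\ip{w^+_\gamma}{w^+_\delta} = - \ip{u_\gamma}{u_\gamma} \, \delta_{\gamma\delta} + O(x) \, .
\label{opp}
\end{equation}
The $w^+_\gamma$ can be made exactly orthogonal by adding $O(x)$ multiples of one to another. Since $x w^+_\delta = x g_\delta - x u_\delta$ is regular, these changes can be absorbed into the $g_\gamma$. We take $w^+_\gamma$ as the partner of $w_\gamma$.

Let $L$ be the combination of lowering operators that creates the state $\sigma$ of $R^+$ from its highest-weight vector. Then $L g_\gamma = L u_\gamma + w^+_{\gamma\sigma}$ is null. If $\sigma$ is not shared with $R$, then $L u_\gamma = 0$. In that case $w^+_{\gamma\sigma}$ is null with norm of order exactly $x$, and its CGC are $O(\sqrt x)$. If $\sigma$ is shared, then by the last paragraph of Sec.~\ref{mult}, $L u_\gamma$ is a unit times $w_{\gamma\sigma}/x$, and its norm is a unit. Because $L g_\gamma$ is null,
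\begin{align}
\ip{y}{w^+_{\gamma\sigma}} &= - \ip{y}{L u_\gamma} + O(x) \, , \nonumber \\
\ip{w^+_{\gamma\sigma}}{w^+_{\gamma\sigma}} &= - \ip{L u_\gamma}{L u_\gamma} + O(x) \, .
\end{align}
This gives Eq.~(\ref{pair}) up to a sign. Both the normalizations in Eq.~(\ref{CGC}) and the ratio of $L u_\gamma$ to $w_{\gamma\sigma}$ are products of a factor for the copy and a factor depending only on $R$ and $\sigma$. The sign factorizes likewise, and can be absorbed as stated.

Finally, the pairs span a summand. In unshared channels this follows directly from (b). In a shared channel they are spanned by the null vectors $w_{\gamma\sigma}$ and $L g_\gamma$, whose Gram matrix is
\begin{equation}
x \begin{pmatrix} O(x) & D \\ D & O(1) \end{pmatrix} ,
\end{equation}
with $D$ a diagonal matrix of units, so (b) applies again. The complement of the pairs in $X$ is thus a summand of null vectors containing no copy of $R$, and the argument may be repeated. After at most two steps nothing is left, since the highest member can never be $R_2$. This completes the proof.

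If $m_j$ is the multiplicity of $R_j$ at large $N_c$, there are accordingly $m_2$ pairs $(R_1,R_2)$, $m_1 - m_2$ pairs $(R_0,R_1)$, and $m_0 - m_1 + m_2$ physical copies. The last number agrees with the Racah-Speiser rule.

We conclude that all couplings to spurious states vanish if and only if $B \otimes \Phi$ contains no ghost. {\em For $B = (p,q)$ and $n$ octet mesons, this is the case if and only if}
\begin{equation}
2n \le q + 1 \, .
\label{thresh}
\end{equation}
Indeed, each octet lowers the second Dynkin label by at most 2, so Eq.~(\ref{thresh}) keeps it at or above $-1$. If Eq.~(\ref{thresh}) fails, let $k$ be the least integer with $2k \ge q+2$, so that $k \le n$ and $k \le q+1$. Coupling $B_{\rm top}$ to $k$ $\overline K$'s and $n-k$ $\eta$'s with maximal isospin yields $(p+k, \, q-2k)$. This is a ghost, because $q - 2k \le -2$ and $p + q + 2 - k > 0$.

For $N_0 = 3$ the rule of Ref.~\cite{CL} is thus correct for $\rep{8} \otimes \mathbf 8$. It fails for a decuplet or singlet baryon with one meson, and for an octet baryon with two.

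\section{Arbitrarily Broken SU(3) Flavor}
\label{broken}

An operator that breaks SU(3) mixes different multiplets, and so cannot be described by assigning a weight to each. We consider instead a set of operators ${\cal O}$ from one physical multiplet $B$ to another $B'$, transforming in any fixed finite-dimensional representation. Operators between meson-baryon states reduce to this case upon taking meson matrix elements. Call such a tensor {\em bounded\/} if each of its matrix elements between normalized states, spurious or not, stays bounded as $x \to 0$.

This class is large. By Eq.~(\ref{norm}) the generators are bounded, and hence so are polynomials in them. The CGC of a physical copy are also bounded, even for a spurious baryon in $y$: If either state in Eq.~(\ref{CGC}) is spurious, the unnormalized overlap is $O(x)$, and normalization costs at most a factor $1/x$. By the Wigner-Eckart theorem, every tensor operator of the $N_0$-color theory thus has a bounded continuation. Any operator on the physical states is a finite sum of tensor components, so every pattern of SU(3) breaking is included.

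Boundedness is all that decoupling requires: {\em Every matrix element of a bounded tensor between a physical and a spurious state is $O(\sqrt x)$.}

To see this, let $b$ be a normalized physical state and $z \equiv z_1$. For large enough $\ell$ the vector $z^\ell b$ lies below all physical states, so by Eq.~(\ref{norm}) its normalized components are $O(\sqrt x)$. The $j$-fold commutator ${\cal O}_j$ of $z$ with ${\cal O}$ belongs to the same tensor, and vanishes for $j$ above some $j_0$. For a sufficiently large fixed $\ell$,
\begin{equation}
z^\ell {\cal O} \, b = \sum_{j \le j_0} \binom{\ell}{j} {\cal O}_j \, z^{\ell - j} b = O(\sqrt x) \, .
\end{equation}
Split ${\cal O} b$ into its physical and spurious parts, $v_P + v_S$. Since $v_P$ is bounded, $z^\ell v_P = O(\sqrt x)$, and hence $z^\ell v_S = O(\sqrt x)$. Now multiplication by $z^\ell$ is injective on polynomials, and it takes spurious states to spurious states, all of whose norms are of the same order $x$. Its matrix between normalized spurious states therefore remains injective at $x = 0$. As $v_S$ lies in a fixed finite-dimensional space, $v_S = O(\sqrt x)$. The same argument for the transposed tensor covers transitions from spurious to physical states.

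Let $H$ now be a Hamiltonian on finitely many spaces $B \otimes \Phi$ that conserves strangeness and is a finite sum of components of bounded tensors, with coefficients of any size. At fixed strangeness it is a finite matrix, whose blocks $H_{PS}$ and $H_{SP}$ joining states with physical and spurious baryons are $O(\sqrt x)$. The physical block of its resolvent is
\begin{align}
& \big[ E - H_{PP} - H_{PS} (E - H_{SS})^{-1} H_{SP} \big]^{-1} \nonumber \\
& \qquad = (E - H_{PP})^{-1} + O(x)
\label{res}
\end{align}
for any $E$ that stays away from the eigenvalues of $H_{PP}$ and $H_{SS}$. The generators have the same block form, so the physical blocks of the tensors obey the commutation relations of the $N_0$-color theory up to $O(x)$. Spurious intermediate baryons thus contribute only $O(N_c - N_0)$, with no expansion in $m_s$.

\section{About Reduced Amplitudes and Ghosts}
\label{amps}

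We return to scattering in the $s$-channel basis, where the surviving CGC appear explicitly. An SU(3)-invariant amplitude from a physical state $y$ of $B \otimes \Phi$ to a physical state $y'$ of $B' \otimes \Phi'$ has the form
\begin{equation}
\ip{y'}{Ay} = \sum_{R, \gamma', \gamma, \sigma} C_{R\gamma'}(y'|\sigma) \, a^R_{\gamma'\gamma} \, C_{R\gamma}(y|\sigma) \, .
\label{amp}
\end{equation}
Suppose the $a^R$ are continuous at $x = 0$. By Sec.~\ref{main} the limit of Eq.~(\ref{amp}) is the ordinary sum over physical copies and physical states, plus the spurious term
\begin{equation}
\sum C_{R\gamma'}(y'|\sigma) \big[ a^R_{\gamma'\gamma} - a^{R^+}_{\gamma'\gamma} \big] C_{R\gamma}(y|\sigma) \, .
\label{left}
\end{equation}
Here the sum runs over $R$, the labels $\gamma, \gamma'$ of pairs $(R,R^+)$, and their shared states $\sigma$. We claim that {\em the spurious term vanishes for all $y,y'$ if and only if}
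\begin{equation}
a^R_{\gamma'\gamma} = a^{R^+}_{\gamma'\gamma} \quad \text{at } N_c = N_0 \text{, for all pairs } \gamma, \gamma' \, .
\label{match}
\end{equation}
Sufficiency is clear. For necessity, consider those $R$ for which Eq.~(\ref{match}) fails, and choose one whose $c_*$ has the largest hypercharge. No other such $R$ contributes in this channel, because a multiplet $R^+$ is determined by its top row. The linear independence of the CGC in $c_*$ then shows that Eq.~(\ref{left}) is nonzero.

Decoupling therefore does impose relations among dynamical amplitudes. For $\rep{10} \otimes \mathbf 8$, the $\rep{10_1}$ amplitude must equal the $(4,-2)$ amplitude at $N_c = 3$. If these are meromorphic functions of energy, their resonances must then coincide in mass and width, in analogy with the degeneracies of Ref.~\cite{CLM}. For the same reason the weights $f(R_s ; m_s)$ in Eq.~(8) of Ref.~\cite{CL} cannot be arbitrary. They preserve decoupling only if they agree on $R$ and $R^+$ whenever the paired amplitudes are nonzero.

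These relations need no tuning, for they hold whenever $A$ is bounded. A null vector has normalized components $O(\sqrt x)$, so matrix elements of $A$ between null vectors are $O(x)$. Applied to $w_{\gamma'}$ and $w_\gamma$, this shows that $a^R_{\gamma'\gamma}$ is bounded. Applied to $g_{\gamma'}$ and $g_\gamma$, with Eqs.~(\ref{glue}) and (\ref{opp}), it gives $a^R_{\gamma'\gamma} - a^{R^+}_{\gamma'\gamma} = O(x)$.

One can also verify Eq.~(\ref{match}) directly for the large $N_c$ master amplitude~\cite{CLmaster}, which is Eq.~(7) of Ref.~\cite{CL}. Summed over $s$-channel multiplets, it has the form of Eq.~(\ref{amp}) with
\begin{equation}
a^R_{\gamma'\gamma} = \frac{\sqrt{d_B d_{B'}}}{d_R} \sum_{\tilde y', \tilde y, \tilde\sigma} t \; C_{R\gamma'}(\tilde y'|\tilde\sigma) \, C_{R\gamma}(\tilde y|\tilde\sigma) \, .
\label{master}
\end{equation}
The baryons in $\tilde y$ and $\tilde y'$ lie in the top rows, and so are physical. The factor $t$ contains the SU(2) recoupling coefficients and the reduced amplitudes $\tau_K$, which we take to be continuous in $N_c$. It depends on $\tilde y$, $\tilde y'$, and the channel of $\tilde\sigma$, but not on $R$, $\gamma$, or $\gamma'$.

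For an edge multiplet the two CGC in Eq.~(\ref{master}) cancel the zero of $d_R$, so every $a^R$ has a finite limit. For pairs only shared $\tilde\sigma$ contribute at $x = 0$. Passing from $R$ to $R^+$ then gives a factor $i^2$ from Eq.~(\ref{pair}) and a factor $-1$ from Eq.~(\ref{dim}), so Eq.~(\ref{match}) holds. For physical copies the spurious $\tilde\sigma$ drop out. Hence, {\em for arbitrary $\tau_K$, the master amplitude continues at $N_c = N_0$ to the same expression evaluated with the ordinary representations and CGC}.

The way this comes about is notable. In $\rep{10} \otimes \mathbf 8$ the only shared channel that can be reached from the top row is the one in Eq.~(\ref{table}). At $N_c = 3$ both members of the pair therefore involve only the amplitudes with half-integer $K$ that belong to $\overline K \Delta$. The integer-$K$ amplitudes, which govern the $\rep{10}$ at large $N_c$~\cite{CL70}, have dropped out of the $\rep{10_1}$ entirely.

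\section{Conclusions}

We have classified the limits of the SU(3) couplings of any physical baryon to any number of mesons, as $N_c$ approaches 3 or any other value. Spurious states leave the theory in one of two ways: Their couplings vanish at least as fast as $\sqrt{N_c - N_0}$, or they survive in pairs with opposite squares. The first mechanism, identified in Ref.~\cite{CL}, suffices exactly when Eq.~(\ref{thresh}) holds. Otherwise decoupling is equivalent to the relations (\ref{match}), which the large $N_c$ master amplitude obeys.

The classification is purely group-theoretical. The extension to arbitrarily broken SU(3) rests on one dynamical assumption, that the continued matrix elements do not diverge at $N_c = N_0$. We have not derived this assumption from QCD, but have shown that it can be met for every pattern of symmetry breaking, and that it alone guarantees decoupling.

\end{document}
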